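\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage{natbib}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\X}{\mathscr{X}}
\newcommand{\D}{\mathscr{D}}

\begin{document}
\title{Reduced Forms without Regularity:\\ Ironing, Closed Forms, Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study optimal auctions with heterogeneous bidders when revenue is nonlinear in interim winning probabilities. Andreyanov, Krasikov, and Suzdaltsev (2026) solved this problem under two regularity conditions that rule out ironing. We show that, in every environment, an optimal auction equalizes \emph{ironed} marginal revenues at a common price. This property is also sufficient for optimality if each bidder's marginal revenue is weakly decreasing in the winning probability $y$ along the curves $uy^b=\mathrm{const}$, where $u$ is the type quantile and $b\in[0,1]$ may depend on the bidder. The case $b=1$ is a weak form of their first condition, the case $b=0$ is concavity, and their second condition is not needed. We obtain closed forms for concave and power revenues with arbitrary type distributions. The range $[0,1]$ is exact: sufficiency fails for every other $b$, and the problem has a fully polynomial approximation scheme on this range but, unless $\mathrm P=\mathrm{NP}$, for no $b>1$. A polynomial-time approximation scheme exists without any shape restriction.
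\end{abstract}

\section{Introduction}

How to sell one good to privately informed bidders is the basic question of auction design. When revenue is linear in interim winning probabilities, \citet{M81} gave a complete answer. The seller ranks bidders by virtual values if these are increasing, and irons them first if they are not. Linearity fails when bidders invest before the auction \citep{GMSZ21} or have constant risk aversion \citep{GMSZ22}.

For such environments, \citet{AKS}, henceforth AKS, extended the first half of Myerson's answer to any number of asymmetric bidders. Their main result (Theorem 4) says that the optimal auction equalizes marginal revenues along a \emph{principal curve}. It requires a curvature restriction (A), a restriction (B) that the equalizing path be monotone, and a nonnegative common marginal revenue. Their Theorems 5 and 6 replace the last requirement with further shape assumptions. They leave irregular environments open, which raises three questions.

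\textit{Ironing.} What replaces the equalization of marginal revenues when it does not produce a monotone allocation?

\textit{Closed forms.} Can the optimum still be written down when type distributions are arbitrary?

\textit{Limits.} Is any regularity needed at all?

Our first contribution is a characterization of optimality. In every environment, an optimal auction equalizes ironed marginal revenues at a price that is common to all bidders and falls along the principal curve. Ironing acts on bunches of types, on jumps in winning probabilities, and on the price itself. The converse holds when each bidder satisfies one of a family of conditions $(\mathrm A_b)$, $b\in[0,1]$. This covers all environments in Theorems 4--6 of AKS, all concave environments including Myerson's irregular model, and all markets that mix such bidders.

Our second contribution consists of two explicit solutions. With concave revenues, one irons each bidder across types and then irons the market-clearing price across time. With revenues proportional to $x^\gamma$, $\gamma\ge1$, one irons virtual values against the $\gamma$th power of the quantile and sells to the highest positive index. Neither solution restricts type distributions.

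Our third contribution shows that the converse cannot hold without a hypothesis. It fails under $(\mathrm A_b)$ for every $b\notin[0,1]$. For every $b>1$, moreover, finding the optimal revenue is NP-hard even up to an inverse polynomial error, and even with convex and supermodular revenues. In all environments one can still come within any fixed error in polynomial time.

\subsection{Relation to literature}

\textit{Feasibility.} Feasible reduced forms were characterized by \citet{B91,B07} and \citet{Mi11}. \citet{HR15} expressed the symmetric condition as majorization. Unidimensional tests for asymmetric bidders are due to \citet{CDW} for finite types and to AKS for a continuum. We take the $\delta$-transform, the principal curve, and the optimal control viewpoint from AKS. Lemma \ref{lm:linear} is a variant of their Theorem 1 that is linear in $\delta$. Lemma \ref{lm:repair} is a continuum analogue of a polymatroid formula of \citet{E70}.

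\textit{Ironing.} \citet{T11} extended Myerson's ironing to concave single-agent problems, and \citet{NS07} studied bunching through inverse allocations. We use both ideas in Theorem \ref{thm:concave}. \citet{Au26} relaxes concavity in the single-agent problem, where Border's constraint plays no role. Our construction of the price follows the level-set method for separable optimization on polymatroids \citep{F80,Gr91}.

\textit{Optimality.} \citet{GMSZ21,GMSZ22} treat mainly symmetric auctions, and AKS survey the results for two bidders. \citet{AFHHM} compute optimal auctions with finite types by convex programming, using concavity of revenue in the interim allocation. Conditions $(\mathrm A_b)$ with $b>0$ allow strictly convex revenues. The index in Theorem \ref{thm:power} is a deterministic form of the index of \citet{Gi79}.

\subsection{Structure of the paper}

Sections \ref{sec:setting} and \ref{sec:example} present the model and an example. Section \ref{sec:feas} treats feasibility. Section \ref{sec:opt} contains the main result (Theorem \ref{thm:main}), Section \ref{sec:closed} the closed forms (Theorems \ref{thm:concave} and \ref{thm:power}), and Section \ref{sec:limits} the limits (Proposition \ref{prop:sharp} and Theorem \ref{thm:complexity}). Section \ref{sec:final} concludes. Proofs are in the Appendix.

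\section{Setting}\label{sec:setting}

One good is offered to $n$ bidders. We identify types with their quantiles, so $u_1,\dots,u_n$ are independent and uniform on $[0,1]$. An \textbf{allocation} is a measurable $\bm z:[0,1]^n\to[0,1]^n$ with $\sum_iz_i\le1$. It \textbf{induces} the interim winning probabilities $x_i(u_i)=\mathbf E[z_i\mid u_i]$, which must be weakly increasing. After changes on null sets, each $x_i$ belongs to the set $\X$ of CDFs on $[0,1]$.

A \textbf{reduced form} is a tuple $\bm x\in\X^n$, and it is \textbf{feasible} if some allocation induces it. By Border's theorem \citep{B91,B07,Mi11}, this happens if and only if
\[
B(\bm u):=\prod_iu_i+\sum_i\int_{u_i}^1x_i(v)\,dv\le1\quad\text{for all }\bm u\in[0,1]^n.
\]

An \textbf{environment} is a tuple of continuous functions $m_i:[0,1]^2\to\mathbf R$. Here $m_i(y,u)$ is the \textbf{marginal revenue} (MR) from type $u$ at winning probability $y$. Put $L:=\max_i\max|m_i|$. A reduced form is \textbf{optimal} if it is feasible and maximizes, among feasible reduced forms,
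\[
W(\bm x):=\sum_iW_i(x_i),\qquad W_i(x):=\int_0^1H_i(x(u),u)\,du,\qquad H_i(x,u):=\int_0^xm_i(y,u)\,dy.
\]

Let $v_i$ be bidder $i$'s quantile function and $\zeta_i=v_i-(1-u)v_i'$ the virtual value. The linear model has $H_i=\zeta_i(u)x$. Constant risk aversion gives $H_i=v_i(u)x-(1-u)v_i'(u)k_i(x)$ with $k_i$ convex. The endogenous-valuation model with indirect utility $\theta h(x)$ gives $H_i=\zeta_i(u)h(x)$ with $h$ convex.

\begin{definition}
Let $b\in\mathbf R$. Bidder $i$ satisfies $(\mathrm A_b)$ if $m_i$ is weakly decreasing in $y$ along every curve $uy^b=\mathrm{const}$ in $(0,1)^2$. The condition holds \textbf{strictly} if $m_i$ is strictly decreasing along these curves.
\end{definition}

For differentiable $m_i$, Condition $(\mathrm A_b)$ reads
\[
y\,\frac{\partial m_i}{\partial y}\le b\,u\,\frac{\partial m_i}{\partial u}.
\]
Condition (A) of AKS is this inequality, made strict, with $b=1$. Condition $(\mathrm A_0)$ is concavity of $H_i$ in $x$, and it does not restrict the dependence on the type.

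\section{Illustrative example}\label{sec:example}

Take two bidders with $H_1=u^3x^3$ and $H_2=ux/4$. Both satisfy Condition (A). Suppose the good is always sold and an increasing curve separates the two winning regions. At a point $(u_1,u_2)$ of that curve, $x_1=u_2$ and $x_2=u_1$. Equality of MRs then requires $3u_1^3u_2^2=u_2/4$, that is, $u_1^3u_2=1/12$. This locus slopes downward, so no monotone allocation follows it, and the theorems of AKS do not apply.

The optimal auction sells to bidder $1$ if $u_1\ge1/2$ and to bidder $2$ otherwise. On the boundary $u_1=1/2$, the two MRs are $\frac38u_2^2$ and $\frac14u_2$. They differ pointwise, but both average $1/8$. Thus bidder $1$'s MR is ironed across a \emph{jump} in the winning probability, whereas Myerson's procedure irons across types. We verify optimality in Example \ref{ex:jump}.

\section{Feasibility}\label{sec:feas}

\subsection{The $\delta$-transform}

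The \textbf{$\delta$-transform} of $x\in\X$ is
\[
\delta(t):=-\ln\sup\{u\in[0,1]:ux(u)\le e^{-t}\},\qquad t\ge0.
\]
By Lemma 1 of AKS, this is a bijection from $\X$ onto the convex set $\D$ of absolutely continuous functions with $\delta(0)=0$ and $\delta'\in[0,1]$. The point with type $\nu(t):=e^{-\delta(t)}$ and probability $y(t):=e^{\delta(t)-t}$ runs down the graph of $x$, with jumps filled in. It moves horizontally when $\delta'=1$ and vertically when $\delta'=0$. The limit $\underline u:=\nu(\infty)$ is the \textbf{exclusion type}, and $(\nu_1,\dots,\nu_n)$ is the \textbf{principal curve}.

The substitution $(y,u)=(e^{s-t},e^{-s})$ has Jacobian $e^{-t}$. Hence, for every bounded measurable $g$,
\begin{equation}\label{eq:change}
\int_0^1\!\!\int_0^{x(u)}g(y,u)\,dy\,du=\int_0^\infty e^{-t}\int_0^{\delta(t)}g(e^{s-t},e^{-s})\,ds\,dt.
\end{equation}

\subsection{A linear constraint and the cost of violating it}

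Define the \textbf{slack} and the \textbf{violation} of a reduced form by
\[
\sigma(t):=\int_0^te^{-\tau}\Big(\tau-\sum_i\delta_i(\tau)\Big)d\tau\quad(t\in[0,\infty]),\qquad V:=\max_{t\in[0,\infty]}\big(-\sigma(t)\big)\ge0.
\]

\begin{lemma}\label{lm:linear}
For every reduced form, $\max_{\bm u}B(\bm u)=1+V$ and $B(\bm\nu(t))\ge1-\sigma(t)$ for all $t\in[0,\infty]$. In particular, feasibility is equivalent to $\sigma\ge0$.
\end{lemma}

\begin{lemma}\label{lm:repair}
For every reduced form $\bm x$, there is a feasible $\bm x'\le\bm x$ with $\sum_i\int_0^1(x_i-x_i')\le V$. Consequently, $W(\bm x')\ge W(\bm x)-LV$.
\end{lemma}

Lemma \ref{lm:linear} makes the constraint linear in $\bm\delta$ and additive across bidders. Lemma \ref{lm:repair} yields a bounded multiplier for it, although no reduced form satisfies the constraint strictly at $t=0$.

\section{Optimality}\label{sec:opt}

A \textbf{price} is a bounded, weakly decreasing, right-continuous function $p:\mathbf R_+\to\mathbf R_+$. Equivalently, $p(t)=\mu((t,\infty])$ for a finite measure $\mu$ on $(0,\infty]$. Given a price and a reduced form, let
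\[
\Lambda_i(t):=\int_t^\infty e^{-\tau}\big[m_i(y_i(\tau),\nu_i(\tau))-p(\tau)\big]\,d\tau
\]
be bidder $i$'s cumulative excess of MR over price on the remainder of the curve.

\begin{definition}
A feasible reduced form \textbf{equalizes ironed MRs} at the price $p$ if the following hold.
\begin{itemize}
\item[(E1)] $\sigma=0$ on the support of $\mu$.
\item[(E2)] For each $i$ and almost every $t$, $\delta_i'(t)=1$ if $\Lambda_i(t)>0$, and $\delta_i'(t)=0$ if $\Lambda_i(t)<0$.
\item[(E3)] For each $i$ and each $u\le\underline u_i$, $\int_u^{\underline u_i}[m_i(0,v)-p(\infty)]\,dv\le0$.
\end{itemize}
\end{definition}

By (E1), the price falls only where Border's constraint binds. By (E2), types are bunched where $\Lambda_i>0$, and $x_i$ jumps where $\Lambda_i<0$. Almost everywhere else, the MR equals the price. Condition (E3) says that it does not pay to serve excluded types with a small probability.

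\subsection{Main result}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item In every environment, an optimal reduced form exists, and every optimal reduced form equalizes ironed MRs at some price $p\le L$.
\item Suppose each bidder $i$ satisfies $(\mathrm A_{b_i})$ for some $b_i\in[0,1]$. Then a reduced form is optimal if and only if it equalizes ironed MRs. Condition (E3) need not be checked for bidders with $b_i>0$. If bidder $i$ satisfies $(\mathrm A_{b_i})$ strictly, then $x_i$ is the same in all optimal reduced forms.
\item Let $\bm x$ equalize ironed MRs at $p$. Set $q_i(u):=p(-\ln(ux_i(u)))$ if $ux_i(u)>0$, and $q_i(u):=0$ otherwise. Almost surely, whenever some score $q_i(u_i)$ is positive, every allocation inducing $\bm x$ sells the good to a bidder with the highest score.
\end{enumerate}
\end{theorem}

Theorem 4 of AKS is the case in which nothing is ironed. Their path has $\sum_i\delta_i=t$, so $\sigma\equiv0$. A bidder's MR is at most the common MR while $\delta_i=0$ and equals it afterward, which gives (E2). Their formula for exclusion types in convex environments is the equation $\Lambda_i=0$ at the time when $\nu_i$ reaches $\underline u_i$.

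\begin{example}\label{ex:jump}
The auction of Section \ref{sec:example} has $\delta_1=\min\{t,\ln2\}$ and $\delta_2=(t-\ln2)_+$, so $\sigma\equiv0$. Let $p(t)=3e^{-3t}$ for $t<\ln2$ and $p(t)=e^{-t}/2$ afterward. Before $\ln2$, we have $\Lambda_1=0$ and $\Lambda_2<0$. After $\ln2$, we have $\Lambda_1=e^{-3t}/2-e^{-2t}/4<0$ and $\Lambda_2=0$. Hence (E1) and (E2) hold, and this is the unique optimal reduced form.
\end{example}

\subsection{Methodology behind Theorem \ref{thm:main}}

Given a price, define bidder $i$'s net MR and net revenue by
\[
g_i(y,u):=m_i(y,u)-p(-\ln(uy)),\qquad G_i(x):=\int_0^1\!\!\int_0^{x(u)}g_i(y,u)\,dy\,du.
\]
Fubini's theorem and \eqref{eq:change} give, for every reduced form,
\begin{equation}\label{eq:dual}
W(\bm x)+\int\sigma\,d\mu=\sum_iG_i(x_i)+\int_0^\infty te^{-t}p(t)\,dt.
\end{equation}
Therefore, a feasible reduced form is optimal if it satisfies (E1) and each $x_i$ maximizes $G_i$ on $\X$.

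For $b\in[0,1]$, the product $uy$ weakly rises with $y$ along the curves $uy^b=\mathrm{const}$. So $g_i$ inherits $(\mathrm A_b)$ from $m_i$, whatever the price. This turns the local conditions (E2) and (E3) into global optimality for $G_i$. Bidders interact only through $p$, which is why each may have a different $b$.

\section{Closed forms}\label{sec:closed}

\subsection{Concave settings}

For each $y$, let $M_i(y,u):=\int_u^1m_i(y,v)\,dv$, let $\overline M_i(y,\cdot)$ be its least concave majorant, and let $\overline m_i:=-\partial_u\overline M_i$. This is the ironing of \citet{T11}. Bidder $i$'s demand at a constant price $\lambda\ge0$, and the excess demand, are
\[
d_i(\lambda,t):=\big|\{s\in[0,t]:\overline m_i(e^{s-t},e^{-s})>\lambda\}\big|,\qquad X(\lambda,t):=\sum_id_i(\lambda,t)-t,
\]
where $|\cdot|$ denotes Lebesgue measure. Set
\begin{equation}\label{eq:price}
T(\lambda):=\min\operatorname*{argmax}_{t\in[0,\infty]}\int_0^te^{-\tau}X(\lambda,\tau)\,d\tau,\qquad p(t):=\big|\{\lambda>0:T(\lambda)>t\}\big|.
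\end{equation}
Thus $T(\lambda)$ is the time at which the demands at price $\lambda$ violate feasibility the most, and $p$ is the inverse of $T$.

\begin{theorem}\label{thm:concave}
Suppose each $H_i$ is concave in $x$, and each bidder either (i) satisfies $(\mathrm A_0)$ strictly, or (ii) has $m_i$ weakly increasing in $u$ and satisfies $(\mathrm A_1)$ strictly. Then the unique optimal reduced form has $\delta$-transforms
\[
\delta_i^*(t)=d_i(p(t),t),
\]
with $p$ given by \eqref{eq:price}.
\end{theorem}

Case (i) covers bidders with constant risk aversion, $k_i''>0$, and arbitrary type distributions. Case (ii) contains Theorem 5 of AKS, now without their Condition (B). Any other concave environment is reached by a limit. Replacing $m_i$ with $m_i-\varepsilon y$ puts it in case (i) and changes every feasible revenue by at most $\varepsilon/2$. Hence each limit point of the solutions as $\varepsilon\to0$ is optimal.

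\subsection{Power settings}

Now let $H_i=\zeta_i(u)x^\gamma$, with a common $\gamma\ge1$ and arbitrary continuous $\zeta_i$. The quadratic investment model, which is the leading example of AKS, has $\gamma=2$. Let $Z_i(v):=\int_{v^{1/\gamma}}^1\zeta_i(u)\,du$, let $\overline Z_i$ be its least concave majorant on $[0,1]$, and let $I_i:=-\overline Z_i'$.

\begin{theorem}\label{thm:power}
It is optimal to sell to the bidder with the highest positive index $I_i(u_i^\gamma)$, breaking ties by any fixed priority order. The optimal revenue is $\mathbf E\max\{0,I_1(u_1),\dots,I_n(u_n)\}$.
\end{theorem}

No condition $(\mathrm A_b)$ is assumed here. For $\gamma=1$, this is Myerson's theorem.

\begin{example}
Let $\gamma=2$ and $\zeta_i=u^{1/\beta_i}$. For $\beta_i<1$, the index of type $u$ is $u^{1/\beta_i-1}/2$, which gives the ranking found by AKS. For $\beta_i\ge1$, their Condition (A) fails, and the index is the constant $\beta_i/(1+\beta_i)\ge1/2$. So if some $\beta_i\ge1$, it is optimal to trade only with a bidder whose $\beta_i$ is largest.
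\end{example}

\section{Limits}\label{sec:limits}

One would like part 2 of Theorem \ref{thm:main} to hold in every environment. It does not.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item For every $b\notin[0,1]$, there is a symmetric two-bidder environment satisfying $(\mathrm A_b)$ in which a suboptimal reduced form equalizes ironed MRs.
\item Let $m_1$ be continuously differentiable, nonnegative, and weakly increasing in both arguments. If $m_1$ violates $(\mathrm A_1)$, there is a second bidder satisfying $(\mathrm A_1)$ for which a suboptimal reduced form equalizes ironed MRs.
\end{enumerate}
\end{proposition}

So among bidders with nonnegative, increasing MRs, $(\mathrm A_1)$ cannot be relaxed even at one point.

A different method might still solve all environments efficiently. The next result shows how far any method can go. Normalize $L\le1$. Assume that the integral of each $m_i$ over a rational rectangle can be computed to accuracy $\varepsilon$ in time polynomial in $n$, $1/\varepsilon$, and the description of the rectangle. Call a feasible reduced form \textbf{$\varepsilon$-optimal} if its revenue is within $\varepsilon$ of the optimum.

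\begin{theorem}\label{thm:complexity}
Let $\varepsilon\in(0,1/2)$.
\begin{enumerate}
\item In every environment, an $\varepsilon$-optimal reduced form can be found in time $(n/\varepsilon)^{O(1/\varepsilon)}$.
\item If each bidder satisfies $(\mathrm A_{b_i})$ for a given $b_i\in[0,1]$, one can be found in time polynomial in $n$ and $1/\varepsilon$.
\item Fix any $b>1$. Unless $\mathrm P=\mathrm{NP}$, the optimal revenue cannot be approximated within $\varepsilon$ in time polynomial in $n$ and $1/\varepsilon$. This is so even if every $m_i$ is nonnegative, weakly increasing in both arguments, and satisfies $(\mathrm A_b)$.
\end{enumerate}
\end{theorem}

\section{Final remarks}\label{sec:final}

Two questions remain. For general convex bidders satisfying $(\mathrm A_1)$, we characterize and compute the optimum, but we have no formula for the price like \eqref{eq:price}. Also, our hardness proof uses bidder-specific nonlinearities. We do not know whether the model $H_i=\zeta_i(u)h(x)$ with irregular $\zeta_i$ is tractable when the common convex function $h$ is not a power.

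\appendix
\section{Appendix}

We use the following case of the minimax theorem of \citet{Fan}. Let $f$ be affine in each argument on a product of two convex sets. If one set is compact and $f$ is continuous in the corresponding argument, then the infimum and supremum can be interchanged, and the one over the compact set is attained.

\subsection{Feasibility}

For $\iota\in[0,1]$ and $x\in\X$, define the \textbf{usage} and the \textbf{capacity}
\[
\varphi_x(\iota):=\int_0^1\big(x(u)-\iota/u\big)_+du,\qquad\overline\varphi(\iota):=1-\iota+\iota\ln\iota.
\]
The usage is the area of $\{(y,u):y<x(u),\ uy>\iota\}$. By \eqref{eq:change}, $\varphi_x(e^{-t})=\int_0^te^{-\tau}\delta(\tau)d\tau$. Hence
\begin{equation}\label{eq:usage}
\sigma(t)=\overline\varphi(e^{-t})-\sum_i\varphi_{x_i}(e^{-t}).
\end{equation}

\subsubsection{Proof of Lemma \ref{lm:linear}}
\begin{proof}
For $r\in[0,1]$, we have $r=\max_{\iota\in[0,1]}\{\iota-\iota\ln\iota+\iota\ln r\}$, where the expression is zero at $\iota=0$. Taking $r=\prod_iu_i$ gives
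\[
B(\bm u)=\max_{\iota\in[0,1]}\Big\{1-\overline\varphi(\iota)+\sum_i\int_{u_i}^1\big(x_i(v)-\iota/v\big)dv\Big\}.
\]
Fix $\iota=e^{-t}$. Since $vx_i(v)$ is weakly increasing, the $i$th integral is maximized at $u_i=\nu_i(t)$, where it equals $\varphi_{x_i}(\iota)$. Both claims now follow from \eqref{eq:usage}.
\end{proof}

\subsubsection{Proof of Lemma \ref{lm:repair}}
\begin{proof}
Let $\bm x^{\bm z}$ be induced by the allocation $\bm z$. For measurable $w_i:[0,1]\to[0,1]$, put
\[
f(\bm z,\bm w):=\sum_i\int_0^1\big[(1-w_i)x_i+w_ix_i^{\bm z}\big].
\]
Then $\inf_{\bm w}f=\sum_i\int\min\{x_i,x_i^{\bm z}\}$ and $\max_{\bm z}f=\sum_i\int(1-w_i)x_i+\mathbf E\max_iw_i(u_i)$. With $A_i(s):=\{w_i>s\}$,
\[
\sum_i\int w_ix_i-\mathbf E\max_iw_i(u_i)=\int_0^1\Big[\sum_i\int_{A_i(s)}x_i-1+\prod_i(1-|A_i(s)|)\Big]ds\le V.
\]
The inequality uses $\int_Ax_i\le\int_{1-|A|}^1x_i$ and Lemma \ref{lm:linear}. The set of allocations is convex and weak$^*$ compact. By the minimax theorem, some $\bm z$ satisfies $\sum_i\int\min\{x_i,x_i^{\bm z}\}\ge\sum_i\int x_i-V$.

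Let $x_i'\in\X$ be the increasing rearrangement of $\min\{x_i,x_i^{\bm z}\}$. Then $x_i'\le x_i$. For each $\bm u$, there are sets $A_i$ of measure $1-u_i$ with $\int_{u_i}^1x_i'\le\int_{A_i}x_i^{\bm z}$. The sum of the right-hand sides is at most the probability that some type lies in its set, which is $1-\prod_iu_i$. So $\bm x'$ is feasible.
\end{proof}

\subsection{Optimality}

\subsubsection{Proof of Theorem \ref{thm:main}: part 1}
\begin{proof}
The set $\D^n$ is compact under locally uniform convergence. By \eqref{eq:change} and dominated convergence, $W$ and each $\sigma(t)$ are continuous on it. So an optimum exists. Let $\bm x^*$ be any optimum, with transforms $\bm\delta^*$, slack $\sigma^*$, and exclusion types $\underline u_i$. For $\bm\delta\in\D^n$ and $\bm w\in\X^n$, put
\begin{align*}
\ell(\bm\delta,\bm w)&:=\sum_i\int_0^\infty e^{-t}m_i(y_i^*,\nu_i^*)(\delta_i-\delta_i^*)\,dt+\sum_i\int_0^{\underline u_i}m_i(0,u)w_i(u)\,du,\\
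\alpha(\bm w)&:=\sum_i\int_0^{\underline u_i}w_i(u)\,du.
\end{align*}

\textit{Step 1.} We claim that
\begin{equation}\label{eq:penalty}
\ell(\bm\delta,\bm w)\le L\max\{V_{\bm\delta},\ \alpha(\bm w)-\sigma_{\bm\delta}(\infty)\}.
\end{equation}
Let $\bm x^\varepsilon$ have transforms $(1-\varepsilon)\bm\delta^*+\varepsilon\bm\delta$, and let $\hat x_i^\varepsilon:=\max\{x_i^\varepsilon,\varepsilon w_i\}$.

If $u>\underline u_i$, then $\delta_i^*(t_0)>-\ln u$ for some $t_0$, so $ux_i^\varepsilon(u)>e^{-t_0}$ for small $\varepsilon$. If $0<u<\underline u_i$, then $\delta_i^\varepsilon(t)\le-\ln\underline u_i+\varepsilon t$ gives $ux_i^\varepsilon(u)\le(u/\underline u_i)^{1/\varepsilon}=o(\varepsilon)$. Thus $(\hat x_i^\varepsilon-x_i^\varepsilon)/\varepsilon$ converges boundedly, almost everywhere, to $w_i\bm1_{\{u<\underline u_i\}}$. Together with \eqref{eq:change}, this yields
\[
W(\hat{\bm x}^\varepsilon)=W(\bm x^*)+\varepsilon\ell(\bm\delta,\bm w)+o(\varepsilon).
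\]

The slack of $\bm x^\varepsilon$ is $(1-\varepsilon)\sigma^*+\varepsilon\sigma_{\bm\delta}\ge\varepsilon\sigma_{\bm\delta}$. Passing to $\hat{\bm x}^\varepsilon$ adds regions of total area $\varepsilon\alpha(\bm w)+o(\varepsilon)$ inside $\{uy\le\varepsilon\}$. By \eqref{eq:usage}, this leaves the slack unchanged for $t\le\ln(1/\varepsilon)$. For larger $t$, the slack is at least $\varepsilon[\sigma_{\bm\delta}(\infty)-\alpha(\bm w)]-o(\varepsilon)$, uniformly in $t$. So the violation of $\hat{\bm x}^\varepsilon$ is at most $\varepsilon\max\{V_{\bm\delta},\alpha(\bm w)-\sigma_{\bm\delta}(\infty)\}+o(\varepsilon)$. Lemma \ref{lm:repair} and optimality of $\bm x^*$ give \eqref{eq:penalty}.

\textit{Step 2.} Consider pairs $(\mu_0,\lambda)$, where $\mu_0$ is a nonnegative measure on $[0,\infty]$, $\lambda\ge0$, and $\mu_0([0,\infty])+\lambda\le L$. They form a convex weak$^*$ compact set. By \eqref{eq:penalty}, the minimum over these pairs of
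\[
\ell(\bm\delta,\bm w)+\int\sigma_{\bm\delta}\,d\mu_0+\lambda\big[\sigma_{\bm\delta}(\infty)-\alpha(\bm w)\big]
\]
is nonpositive for each $(\bm\delta,\bm w)$. By the minimax theorem, a single pair makes this expression nonpositive for all $(\bm\delta,\bm w)$. Let $\mu$ be the restriction of $\mu_0$ to $(0,\infty]$ plus an atom of size $\lambda$ at $\infty$. The corresponding price satisfies $\lambda\le p\le L$.

Taking $\bm\delta=\bm\delta^*$ and $\bm w=0$ a.e.\ gives $\int\sigma^*d\mu\le0$, which is (E1). Keeping $\bm w=0$ and varying $\delta_i$ shows that $\delta_i^*$ maximizes
\[
\int_0^\infty e^{-t}\big[m_i(y_i^*,\nu_i^*)-p\big]\delta_i\,dt=\int_0^\infty\Lambda_i\,\delta_i'\,dt
\]
over $\delta_i'\in[0,1]$, which is (E2). Finally, take $\bm\delta=\bm\delta^*$, $w_i=\bm1_{[u,1]}$, and $w_j=0$ for $j\ne i$. This gives $\int_u^{\underline u_i}[m_i(0,v)-\lambda]\,dv\le0$, which implies (E3).
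\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}: part 2}
\begin{proof}
Let $\bm x^*$ equalize ironed MRs. By \eqref{eq:dual}, it suffices to show that each $x_i^*$ maximizes $G_i$. Drop the index $i$ and fix $x\in\X$. Recall that $g$ is weakly decreasing in $y$ along the curves $uy^b=c$. Also, $-\Lambda'(t)=e^{-t}g(y^*(t),\nu^*(t))$ almost everywhere, and $|\Lambda(t)|=O(e^{-t})$.

\textit{Case $b\in(0,1]$.} Along the graph of $x$, the quantity $\nu y^b=e^{-(1-b)\delta-bt}$ falls strictly from $1$ to $0$. So the graph meets each curve $uy^b=c$ exactly once, at a height $Y(c)\in[c^{1/b},1]$. Both $Y(c)$ and the type $U(c):=c/Y(c)^b$ are continuous and weakly increasing. In the coordinates $(c,y)$, the area element is $y^{-b}\,dy\,dc$. Monotonicity of $g$ along each curve gives
\begin{equation}\label{eq:tangent}
G(x)-G(x^*)=\int_0^1\!\!\int_{Y^*(c)}^{Y(c)}g\,y^{-b}\,dy\,dc\le\int_0^1g\big(Y^*(c),U^*(c)\big)\int_{Y^*(c)}^{Y(c)}y^{-b}\,dy\,dc.
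\end{equation}
Substitute $c=c^*(t):=\nu^*(t)y^*(t)^b$ and use $c^*(y^*)^{1-b}=e^{-t}$. The right-hand side becomes
\begin{equation}\label{eq:byparts}
-\int_0^\infty\Lambda'(t)D(t)\big[b+(1-b)\delta^{*\prime}(t)\big]dt,\qquad D(t):=\int_1^{Y(c^*(t))/y^*(t)}r^{-b}\,dr.
\end{equation}
The upper limit lies in $[e^{-t/b},e^t]$, so $|D(t)|\le(t/b)e^{(1-b)t}$. Hence the integral converges absolutely, $D(0)=0$, and $\Lambda D\to0$ at infinity.

Since $\Lambda'=0$ almost everywhere on $\{\Lambda=0\}$, only the components $J$ of $\{\Lambda\neq0\}$ contribute. The product $\Lambda D$ vanishes at both ends of each $J$, so $-\int_J\Lambda'D\,dt=\int_J\Lambda\,dD$. There are two possibilities.
\begin{itemize}
\item If $\Lambda>0$ on $J$, then by (E2) the bracket equals $1$ and $y^*$ is constant. Hence $D$ is weakly decreasing on $J$.
\item If $\Lambda<0$ on $J$, then the bracket equals $b$ and $\nu^*$ is constant. Since $Y(c^*)/y^*=(\nu^*/U(c^*))^{1/b}$, the function $D$ is weakly increasing on $J$.
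\end{itemize}
In both cases $\int_J\Lambda\,dD\le0$. Thus $G(x)\le G(x^*)$.

\textit{Case $b=0$.} Put $g(0,u):=m(0,u)-p(\infty)$. Since $g$ is weakly decreasing in $y$,
\begin{equation}\label{eq:tangent0}
G(x)-G(x^*)\le\int_0^{\underline u}g(0,u)x(u)\,du+\int_{\underline u}^1g(x^*(u),u)\big(x(u)-x^*(u)\big)du.
\end{equation}
The first term is nonpositive by (E3), because $x$ is a mixture of indicators of upper intervals. In the second term, substitute $u=\nu^*(t)$. We have $x^*(\nu^*(t))=y^*(t)$ for almost every $t$ with $\delta^{*\prime}(t)>0$. The term therefore equals
\[
-\int_0^\infty\Lambda'D\,\delta^{*\prime}\,dt,\qquad D(t):=x(\nu^*(t))/y^*(t)-1.
\]
Components of $\{\Lambda<0\}$ contribute nothing. On a component $J$ of $\{\Lambda>0\}$, we have $\delta^{*\prime}=1$ and $y^*$ is constant, so $D$ is bounded and weakly decreasing. Integration by parts gives $\int_J\Lambda\,dD\le0$ plus a boundary term. That term is zero unless $J$ contains $0$. In that case $y^*=1$ on $J$, and the term is $\Lambda(0)D(0+)\le0$. Again $G(x)\le G(x^*)$.

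\textit{Uniqueness.} If $(\mathrm A_b)$ holds strictly, then \eqref{eq:tangent} or \eqref{eq:tangent0} is strict for $x\ne x^*$. So $x_i^*$ is the only maximizer of $G_i$. By \eqref{eq:dual}, every optimal reduced form maximizes each $G_i$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}: part 3}
\begin{proof}
For $0\le\lambda<p(0)$, let $t_\lambda:=\sup\{t:p(t)>\lambda\}$. This time lies in the support of $\mu$, so $\sigma(t_\lambda)=0$. Lemma \ref{lm:linear} and feasibility give $B(\bm\nu(t_\lambda))=1$. Hence, under any inducing allocation, the good almost surely goes to a bidder with $u_i>\nu_i(t_\lambda)$ whenever there is one. Up to null sets, $u_i>\nu_i(t_\lambda)$ is equivalent to $q_i(u_i)>\lambda$. Applying this to all rational $\lambda$ proves the claim.
\end{proof}

\subsection{Closed forms}

\subsubsection{Proof of Theorem \ref{thm:concave}}
\begin{proof}
The max--min formula for isotonic regression \citep{RWD} states that
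\[
\overline m_i(y,u)=\max_{a\le u}\ \min_{a'\ge u}\ \frac1{a'-a}\int_a^{a'}m_i(y,v)\,dv,
\]
where the average is $m_i(y,u)$ if $a=a'$. So $\overline m_i$ is continuous, weakly increasing in $u$, and weakly decreasing in $y$. In case (i), compactness shows that it is strictly decreasing in $y$ for $u\in(0,1)$. In case (ii), $\overline m_i=m_i$.

In both cases, $s\mapsto\overline m_i(e^{s-t},e^{-s})$ is strictly decreasing. Therefore $d_i(\lambda,t)$ is continuous and weakly decreasing in $\lambda$, and
\begin{equation}\label{eq:pointwise}
d_i(\lambda,t)=\operatorname*{argmax}_{\delta\in[0,t]}\int_0^\delta\big[\overline m_i(e^{s-t},e^{-s})-\lambda\big]ds.
\end{equation}
Monotonicity of $\overline m_i$ in each argument gives $d_i(\lambda,t)\le d_i(\lambda,t+h)\le d_i(\lambda,t)+h$ for $h\geq 0$. Thus $d_i(\lambda,\cdot)\in\D$. The objective in \eqref{eq:price} has decreasing differences in $(\lambda,t)$, so $T$ is weakly decreasing, with $T(L)=0$. Hence $p$ is a price, and $\mu$ is the restriction to $(0,\infty]$ of the image of Lebesgue measure under $T$.

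\textit{Step 1.} Let $\sigma^*(t):=-\int_0^te^{-\tau}X(p(\tau),\tau)\,d\tau$. We show that $\sigma^*\ge0$ and that $\sigma^*(T(\lambda))=0$ for all $\lambda>0$.

Take $0=\lambda_0<\dots<\lambda_k=L$ and put $T_j:=T(\lambda_j)$. On $[T_{j+1},T_j)$, we have $\lambda_j\le p\le\lambda_{j+1}$; set $p^-:=\lambda_j$ and $p^+:=\lambda_{j+1}$ there. On $[T_0,\infty)$, we have $p=0$; set $p^\pm:=0$ there. By the definition of $T_j$,
\[
\int_{T_j}^te^{-\tau}X(\lambda_j,\tau)\,d\tau\le0\quad(t\ge T_j),\qquad\int_{T_{j+1}}^{T_j}e^{-\tau}X(\lambda_j,\tau)\,d\tau\ge0.
\]
Summing gives $\int_0^te^{-\tau}X(p^+,\tau)\,d\tau\le0$ for all $t$, and $\int_0^{T_j}e^{-\tau}X(p^-,\tau)\,d\tau\ge0$ for all $j$. Refine the partition, keeping a given $\lambda$ among its points. Dominated convergence yields both claims.

\textit{Step 2.} We show that $\delta_i^*\in\D$. Each $\delta_i^*$ is weakly increasing and lies in $[0,t]$. Let $S:=\sum_i\delta_i^*$. At a zero $t\in(0,\infty)$ of $\sigma^*$, the function $\sigma^*$ has a minimum, so its one-sided derivatives give $S(t-)\ge t\ge S(t+)$. Hence $S(t)=t$, and all $\delta_i^*$ are continuous at $t$. These two conclusions also hold at $t=0$.

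Between two zeros, the increments of the $\delta_i^*$ are nonnegative and sum to the elapsed time. On an interval without zeros, $p$ is constant by Step 1, so $\delta_i^*$ is $1$-Lipschitz there. Splitting any interval at its first and last zero shows that $\delta_i^*$ is $1$-Lipschitz everywhere. Thus $\bm\delta^*$ defines a reduced form $\bm x^*$, which is feasible and satisfies (E1) by Step 1.

\textit{Step 3.} Let $\overline W_i$ be the revenue computed from $\overline m_i$. By \eqref{eq:change} and \eqref{eq:pointwise}, $x_i^*$ maximizes the net revenue computed from $\overline m_i$. By \eqref{eq:dual}, $\bm x^*$ maximizes $\sum_i\overline W_i$ among feasible reduced forms. With $x^{-1}(y):=\inf\{u:x(u)\ge y\}$,
\[
W_i(x)=\int_0^1M_i(y,x^{-1}(y))\,dy\le\int_0^1\overline M_i(y,x^{-1}(y))\,dy=\overline W_i(x).
\]
It remains to prove equality at $x_i^*$. This is immediate in case (ii).

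In case (i), suppose $M_i(y,u)<\overline M_i(y,u)$ for some $y\in(0,1)$ and $u=(x_i^*)^{-1}(y)$. Then $u\in(0,1)$, and $\overline m_i(y,\cdot)$ is constant near $u$. The graph of $x_i^*$ passes through $(y,u)$ at time $t=-\ln(uy)$, and $0<\delta_i^*(t)<t$. For $t'<t$ close to $t$, the demand is also interior, so
\[
\overline m_i\big(y_i^*(t'),\nu_i^*(t')\big)=p(t')\ge p(t)=\overline m_i(y,u)=\overline m_i\big(y,\nu_i^*(t')\big).
\]
Since $y_i^*(t')\ge y$ and $\overline m_i$ is strictly decreasing in its first argument, $y_i^*(t')=y$. So $x_i^*$ has a flat piece at height $y$. There are only countably many such heights, which proves equality. Uniqueness follows from Theorem \ref{thm:main}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:power}}
\begin{proof}
For feasible $\bm x$, put $\tilde x_i(v):=x_i(v^{1/\gamma})^\gamma$. Its transform is $\gamma\delta_i(t/\gamma)$, so the slack of $\tilde{\bm x}$ satisfies
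\[
\tilde\sigma(\gamma t)=\gamma^2\int_0^te^{-(\gamma-1)s}\sigma'(s)\,ds=\gamma^2\Big[e^{-(\gamma-1)t}\sigma(t)+(\gamma-1)\int_0^te^{-(\gamma-1)s}\sigma(s)\,ds\Big]\ge0.
\]
Thus $\tilde{\bm x}$ is feasible. Regarding $\tilde x_i$ as a probability measure on $[0,1]$, we obtain
\[
W(\bm x)=\sum_i\int Z_i\,d\tilde x_i\le\sum_i\int\overline Z_i\,d\tilde x_i=\sum_i\int_0^1I_i(v)\tilde x_i(v)\,dv\le\mathbf E\max\{0,I_1(u_1),\dots,I_n(u_n)\}.
\]

Now let $\bm x$ be induced by the stated rule. A type $u$ of bidder $i$ with a positive index beats bidder $j$ when $u_j^\gamma$ lies below a cutoff $c_{ij}(u^\gamma)$. So $x_i(u)=\prod_{j\ne i}c_{ij}(u^\gamma)^{1/\gamma}$, and $\tilde x_i(v)=\prod_{j\ne i}c_{ij}(v)$. Hence $\tilde{\bm x}$ is induced by selling to the highest positive $I_i(u_i)$ with the same priorities. This makes the second inequality tight. Moreover, $\tilde x_i(v)$ depends on $v$ only through $I_i(v)$, so it is constant on each open interval where $Z_i<\overline Z_i$. This makes the first inequality tight.
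\end{proof}

\subsection{Limits}

\subsubsection{Proof of Proposition \ref{prop:sharp}}
\begin{proof}
In all three constructions below, the exclusion types are zero, so (E3) is vacuous.

\textit{Part 1, $b>1$.} Let $m_i=2u^{1/b}y$, which is constant along $uy^b=\mathrm{const}$. The reduced form $x_1=x_2=u$ has $\delta_i=t/2$. With $p(t)=2e^{-(1+1/b)t/2}$, we get $\sigma\equiv\Lambda_i\equiv0$. Its revenue is $2/(3+1/b)$. Trading with one bidder alone yields $1/(1+1/b)$, which is larger.

\textit{Part 1, $b<0$.} Let $m_i=1-u+\kappa uy$, where $0<\kappa<1/2$ and $\kappa\le|b|(1-\kappa)$. Then $(\mathrm A_b)$ holds. Take $x_i=1/2$ on $[0,1)$ and $p\equiv1/2+\kappa/4$. The good is always sold, so $\sigma(\infty)=0$ and (E1) holds.

On the horizontal part of the graph, the net MR is $(1/2-u)(1-\kappa/2)$. So $\Lambda_i>0$ there, with $\Lambda_i=0$ at the corner. On the vertical part $u=1$, the net MR is negative, so $\Lambda_i<0$. Thus (E2) holds. The revenue is $1/2+\kappa/8$, while trading with one bidder alone yields $1/2+\kappa/4$.

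\textit{Part 2.} We have $y\,\partial_ym_1>u\,\partial_um_1$ at some interior point. Choose $a\in(0,1)$ so that the graph with $\delta_1=at$ passes through this point, at time $t_0$. Put
\[
\delta_2:=(1-a)t,\qquad p(t):=m_1(e^{(a-1)t},e^{-at}),\qquad m_2(y,u):=m_1\big((uy)^{1-a},(uy)^a\big).
\]
Then $p$ is a price, $m_2$ satisfies $(\mathrm A_1)$, and $\sigma\equiv\Lambda_1\equiv\Lambda_2\equiv0$.

Let $\chi\ne0$ be smooth and supported near $t_0$. The pair $(\delta_1+\varepsilon\chi,\delta_2-\varepsilon\chi)$ is feasible for small $\varepsilon$. By \eqref{eq:change}, its revenue has zero first derivative at $\varepsilon=0$. The second derivative is $\int e^{-t}\chi^2(y\,\partial_ym_1-u\,\partial_um_1)\,dt>0$. So the original pair is not optimal.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:complexity}: parts 1 and 2}
\begin{proof}
It suffices to achieve an error of $O(\varepsilon)$.

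\textit{Step 1.} Let $K:=\lceil4/\varepsilon\rceil$ and $\iota_k:=(k/K)^2$ for $k=0,\dots,K$. Suppose that
\begin{equation}\label{eq:gridfeas}
\sum_i\varphi_{x_i}(\iota_k)\le\overline\varphi(\iota_k)+\varepsilon^2/4\quad\text{for all }k.
\end{equation}
We show that $(1-\varepsilon)\bm x$ is feasible. Usages are convex in $\iota$. Linear interpolation of $\overline\varphi$ at these nodes has error at most $2/K^2$, as one sees directly on $[0,\iota_1]$ and from $\overline\varphi''=1/\iota$ elsewhere. Hence $V\le\varepsilon^2/2$.

Next, $\varphi_{(1-\varepsilon)x}((1-\varepsilon)s)=(1-\varepsilon)\varphi_x(s)$, which vanishes for $s\ge1$. For $s\le1$,
\[
\overline\varphi((1-\varepsilon)s)-(1-\varepsilon)\overline\varphi(s)=\varepsilon+(1-\varepsilon)s\ln(1-\varepsilon)\ge\varepsilon^2/2.
\]
So $(1-\varepsilon)\bm x$ is feasible by \eqref{eq:usage}. Scaling costs at most $\varepsilon(1+V)\le2\varepsilon$ in revenue.

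\textit{Step 2.} Let $N:=\lceil2n/\varepsilon\rceil$. A \emph{grid function} is a weakly increasing function that is constant on each column $[j/N,(j+1)/N)$ and takes values in $\{0,1/N,\dots,1\}$. Rounding an optimum down to grid functions preserves feasibility. It changes each $x_i$ by at most $2/N$ in $L^1$, and so loses at most $\varepsilon$.

The revenue and usages of a grid profile are sums over its $nN$ columns. Compute the revenue of each column at each height to accuracy $\varepsilon/(nN)$. Round each column usage and each capacity $\overline\varphi(\iota_k)$ to a nonnegative multiple of $\rho:=\varepsilon^2/(32nN)$, with error at most $\rho$. Call a profile \emph{admissible} if its rounded usages exceed the rounded capacities by at most $\varepsilon^2/8$. The rounded optimum is admissible, and every admissible profile satisfies \eqref{eq:gridfeas}.

\textit{Step 3.} Process the columns in order, bidder by bidder. Record the current column, the current height, and the $K+1$ accumulated rounded usages, discarding states in which a usage exceeds $2$. There are $(n/\varepsilon)^{O(1/\varepsilon)}$ states. Dynamic programming finds the best admissible profile, and Step 1 completes part 1.

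\textit{Step 4.} For part 2, allow a lottery over grid functions for each bidder and impose admissibility in expectation. Grid functions are paths in an acyclic graph with $O(N^2)$ nodes, so lotteries are unit flows. Maximizing expected revenue is then a linear program of polynomial size. Path decomposition gives optimal lotteries with polynomial support.

We replace each lottery with a single function. If $b=0$, take the mean of the grid functions. If $b>0$, describe each of them by its height function $Y(c)$ from the proof of Theorem \ref{thm:main}. Take the power mean of these heights with exponent $1-b$, or the geometric mean if $b=1$. Power means are monotone and homogeneous. So the result $Y$ has $Y(1)=1$, with $Y$ weakly increasing and $Y/c^{1/b}$ weakly decreasing. It therefore describes an element of $\X$.

If $g$ is weakly decreasing in $y$ along the curves $uy^b=c$, then $\int_{c^{1/b}}^Yg\,y^{-b}dy$ is a concave function of $\int_1^Yy^{-b}dy$. Apply Jensen's inequality with $g=m_i$ and with $g=-\bm1_{\{uy>\iota\}}$, and integrate over $c$. For $b=0$, use concavity of $\int_0^xg\,dy$ in $x$ instead. The mean has at least the expected revenue and at most the expected usages of the lottery. Step 1 completes part 2, with the output given by this explicit formula.
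\end{proof}

\subsubsection{Proof of Theorem \ref{thm:complexity}: part 3}
\begin{proof}
We reduce from exact cover by 3-sets, which is NP-complete \citep{GJ}. Given triples $C_1,\dots,C_n$ in $\{1,\dots,k\}$, where $k=3q$, one must decide whether some $q$ of them partition this set. By repeating triples, we may assume $n\ge k$.

\textit{Step 1.} Divide $[2,3]$ into $k$ equal intervals. Let $\beta_j$ be the bump $64r^3(1-r)^3$, $r\in[0,1]$, rescaled to the $j$th interval and zero elsewhere. It equals $1$ at the midpoint $t_j$, and $|\beta_j'|\le4k$. With $\kappa:=1/(30n^2)$, give bidder $i$ two \emph{tracks},
\[
a_i^0(t):=\frac tn\Big(1-\kappa q-\kappa\sum_j\beta_j(t)\Big),\qquad a_i^1(t):=a_i^0(t)+\kappa t\Big(1+\sum_{j\in C_i}\beta_j(t)\Big).
\]
Their slopes differ from $1/n$ by at most $28n\kappa<1/n$, so both lie in $\D$. On $[2,3]$, they are at least $2\kappa$ apart. For $\bm e\in\{0,1\}^n$,
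\begin{equation}\label{eq:tracks}
\sum_ia_i^{e_i}(t)-t=\kappa t\Big[\sum_ie_i-q+\sum_j\beta_j(t)\Big(\sum_{i:\,j\in C_i}e_i-1\Big)\Big].
\end{equation}
This vanishes identically if $\bm e$ encodes an exact cover. Otherwise, the bracket is a nonzero integer at one of the times $2,t_1,\dots,t_k$.

Fix a $C^2$ piecewise polynomial $\omega:\mathbf R\to[0,1]$ that is supported in $[1,4]$ and equals $1$ on $[2,3]$. Define
\[
\Pi_i(s,t):=\omega(t)\big(s-a_i^0(t)\big)^2\big(s-a_i^1(t)\big)^2,\qquad m_i(e^{s-t},e^{-s}):=e^{-t}-\eta\,\partial_s\Pi_i(s,t).
\]
Thus $m_i=uy$ for $t\notin[1,4]$. On $\{0\le s\le t\le4\}$, the function $\partial_s\Pi_i$ and its first derivatives are bounded by an absolute constant. Hence each of $m_i$, $y\,\partial_ym_i$, and $u\,\partial_um_i$ equals $uy\,(1+O(\eta))$.

Choose a small rational $\eta>0$ that depends only on $b$. Then $m_i$ takes values in $[0,1]$, is weakly increasing in both arguments, and satisfies $(\mathrm A_b)$. It is explicit and has a bounded gradient, so Riemann sums compute its integrals in polynomial time.

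\textit{Step 2.} Let $W_0:=\frac14+\eta\sum_i\int_0^\infty e^{-t}\Pi_i(0,t)\,dt$, which can be approximated in the same way. We have $\frac14-\int e^{-2t}\sum_i\delta_i\,dt=\int e^{-t}\sigma'\,dt=\int e^{-t}\sigma\,dt$. So \eqref{eq:change} gives
\begin{equation}\label{eq:loss}
W_0-W(\bm x)=\int_0^\infty e^{-t}\sigma(t)\,dt+\eta\sum_i\int_0^\infty e^{-t}\Pi_i(\delta_i(t),t)\,dt.
\end{equation}
Both terms are nonnegative for feasible $\bm x$. If $\bm e$ encodes an exact cover, then $\delta_i=a_i^{e_i}$ makes both zero, and the optimal revenue is $W_0$.

\textit{Step 3.} Suppose there is no exact cover. Let $\bm x$ be feasible, and put $h:=\kappa/(2n)$.

Assume first that some $\delta_i$ is more than $2h$ away from both of its tracks at some time in $[2,3]$. Differences of functions in $\D$ are $1$-Lipschitz. So $\delta_i$ stays more than $h$ away from both tracks on a subinterval of $[2,3]$ of length $h$. The second term of \eqref{eq:loss} is then at least $\eta e^{-3}h^5$.

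Otherwise, by continuity, each $\delta_i$ stays within $2h$ of a single track $a_i^{e_i}$ throughout $[2,3]$. By \eqref{eq:tracks}, at some $t^*\in[2,3]$ we have $|t^*-\sum_i\delta_i(t^*)|\ge2\kappa-2nh=\kappa$. The function $t-\sum_i\delta_i(t)$ is $n$-Lipschitz. So on $[t^*,t^*+h]$, the derivative $\sigma'$ has constant sign and $|\sigma'|\ge e^{-4}\kappa/2$. Since $\sigma\ge0$, the first term of \eqref{eq:loss} is at least $e^{-8}\kappa h^2/4$.

In either case, $W(\bm x)\le W_0-cn^{-15}$ for a constant $c>0$ that depends only on $b$. Approximating the optimal revenue and $W_0$ to within $cn^{-15}/5$ therefore decides whether an exact cover exists.
\end{proof}

\end{document}
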